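\documentclass{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fG}{\mathfrak G}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\mQSym}{\mathfrak m\mathrm{QSym}}
\newcommand{\hQ}{\,\widehat\otimes\,\Q}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Quasisymmetric Schubert calculus on Kac--Moody Grassmannians}
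\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pechenik and Satriano built an analogue of Schubert calculus for the ring $\QSym$ of quasisymmetric functions on the James reduced product $J(\CP)$, a space that is not a flag variety and whose cells have non-normal closures. We show that, over $\Q$, quasisymmetric functions are the Schubert calculus of an actual flag variety. For every Kac--Moody group $G$ with Weyl group $\Z/2*\Z/2*\Z/2$ and every maximal parabolic $P$, we construct a rational homotopy equivalence $G/P\to J(\CP)$ and compute it by a sum over Bruhat chains.

The Schubert classes thus become a basis of $\QSym\otimes\Q$ with a positive Littlewood--Richardson rule. For suitable $G$, every fundamental quasisymmetric function is positive in this basis. For symmetrizable $G$, structure sheaves of Schubert varieties give a $K$-theoretic basis with alternating structure constants. We show that rational coefficients cannot be avoided. The method also gives explicit generators for the cohomology of a larger class of flag varieties of indefinite type.
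\end{abstract}

\maketitle

\section{Introduction}

The Schubert classes of a generalized flag variety $G/P$ form a basis of its cohomology with nonnegative structure constants. The subject becomes combinatorial once $H^*(G/P)$ is identified with a concrete ring of functions. For Grassmannians this ring is the ring of symmetric functions, and the Schubert classes are Schur functions. Related descriptions are known for many groups of finite and affine type. For Kac--Moody groups of indefinite type, the cohomology is usually far larger than the subring generated by divisors, and one works instead with the abstract model of Kostant and Kumar \cite{KK}.

Quasisymmetric functions present the opposite situation: the ring is concrete, and a flag variety is missing. Baker and Richter \cite{BaR} identified $\QSym$ with the cohomology of $\Omega\Sigma\CP\simeq J(\CP)$. Pechenik and Satriano \cite{PS} matched the cells of $J(\CP)$ with the monomial basis and developed this into an analogue of Schubert calculus. They also found the limits of the analogy. The natural closed subspaces of $J(\CP)$ cannot be normal varieties, which obstructs the usual definition of $K$-theoretic Schubert classes, and they asked for a counterpart of Kashiwara's thick flag variety. Later geometric models, such as the quasisymmetric flag variety and Grassmannian \cite{BGNST,BGST,NST}, are reducible unions of toric varieties.

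We show that these two gaps fill each other. The rational quasisymmetric functions are the cohomology ring of a Grassmannian of indefinite type, through a map that can be written down completely.

\subsection{Kac--Moody Grassmannians and quasisymmetric functions}

The ring $\QSym\subset\Z[[x_1,x_2,\dots]]$ has the \emph{monomial} and \emph{fundamental} bases
\[
M_\gamma=\sum_{i_1<\dots<i_k}x_{i_1}^{\gamma_1}\cdots x_{i_k}^{\gamma_k},
\qquad
F_{n,D}=\sum_{\substack{i_1\le\dots\le i_n\\ i_j<i_{j+1}\text{ for }j\in D}}x_{i_1}\cdots x_{i_n}.
\]
Here $\gamma=(\gamma_1,\dots,\gamma_k)$ is a composition and $D\subseteq\{1,\dots,n-1\}$. The rank in degree $n\ge1$ is $2^{n-1}$. We identify $H^*(J(\CP);\Z)$ with $\QSym$ as in \cite[Theorem 1.1]{PS}, so that $M_\gamma$ is dual to the cell $e_\gamma$. Throughout, ``degree $n$'' means cohomological degree $2n$.

Fix a generalized Cartan matrix on the nodes $0,1,2$, with off-diagonal entries
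\[
\langle\alpha_j,\alpha_i^\vee\rangle=-b_{ij},\qquad b_{ij}b_{ji}\ge4 .
\]
Let $G\supset B$ be the corresponding Kac--Moody group and Borel subgroup, and let $\omega_0,\omega_1,\omega_2$ be the fundamental weights. The Weyl group $W$ is generated by $s_0,s_1,s_2$ subject only to $s_i^2=1$. Its elements are therefore the words in $0,1,2$ with no two adjacent letters equal. Let $P$ be the parabolic subgroup with Weyl group $W_P=\langle s_1,s_2\rangle$. The Schubert classes $\sigma_w$ of $G/P$ are indexed by the set $W^P$ consisting of the empty word and the words ending in $0$. There are $2^{n-1}$ of them in degree $n\ge1$.

Our construction depends on a weight
\[
\lambda=\omega_0-c_1\omega_1-c_2\omega_2,\qquad (c_1,c_2)\in\Z_{\ge0}^2\smallsetminus\{(0,0)\},
\]
which plays the part of the Chern root $\omega_k-\omega_{k-1}$ in type $A$. Let $C=(e=w_0\lessdot w_1\lessdot\dots\lessdot w_n)$ be a saturated Bruhat chain in $W$, and write $w_k=w_{k-1}s_{\beta_k}$ with $\beta_k>0$. Define
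\[
\Des(C)=\{k: w_k\notin W^P\},\qquad
\wt(C)=(-1)^{|\Des(C)|}\prod_{k=1}^n\langle\lambda,\beta_k^\vee\rangle .
\]
Finally, set
\[
\kappa=b_{10}c_2-b_{20}c_1,\qquad
N=b_{12}c_2^2+b_{21}c_1^2+b_{12}b_{21}c_1c_2,\qquad
\theta=\frac{\kappa\,(b_{12}b_{01}c_2-b_{21}b_{02}c_1)}{N}.
\]
We call $\lambda$ \emph{admissible} if $\kappa\ne0$ and $\theta\notin\{1,2,3\}$. The weight $\omega_0-\omega_1$ is admissible for every $G$, since it has $\kappa=-b_{20}$ and $\theta=b_{02}b_{20}\ge4$.

\subsection{Cohomology}

\begin{theorem}\label{thm:H}
There is a continuous map $\Phi\colon G/P\to J(\CP)$ whose pullback $\varphi\colon\QSym\to H^*(G/P;\Z)$ has the following properties.
\begin{enumerate}
\item It is given by
\[
\varphi(F_{n,D})=\sum_{C}\wt(C)\,\sigma_{w_n},
\]
summed over the saturated chains $C$ of length $n$ from $e$ with $\Des(C)=D$.
\item It induces an isomorphism $\QSym\otimes\Q\cong H^*(G/P;\Q)$ if and only if $\lambda$ is admissible. In that case $\Phi$ is a rational homotopy equivalence.
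\item If all $b_{ij}\ge2$ and $\lambda=\omega_0-\omega_1-\omega_2$, then $\wt(C)\ge0$ for every $C$.
\end{enumerate}
\end{theorem}

The hypotheses of (2) and (3) are compatible. For a symmetric matrix, the weight in (3) has $\kappa=b_{01}-b_{02}$ and $\theta=\kappa^2/(b_{12}+2)$. It is thus admissible whenever $|b_{01}-b_{02}|=1$, for instance.

For admissible $\lambda$, define the \emph{Schubert quasisymmetric functions}
\[
\fS_w=\varphi^{-1}(\sigma_w)\in\QSym\otimes\Q,\qquad w\in W^P.
\]
They form a basis whose structure constants are those of $H^*(G/P)$. These are nonnegative integers \cite{KN}. Since $b_{ij}b_{ji}\ge4$, the Littlewood--Richardson rule of Berenstein and Richmond \cite{BeR} computes them with nonnegative summands. When (3) also applies, every $F_{n,D}$ is a nonnegative integer combination of the $\fS_w$. Hence so is every Schur function and every $P$-partition enumerator.

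Read in the other direction, Theorem~\ref{thm:H} gives polynomial representatives for the Schubert classes of an infinite family of flag varieties of indefinite type. It also gives a presentation of $H^*(G/B;\Q)$ by one quadratic relation over $\QSym$, and an equivariant version (Corollaries~\ref{cor:full} and~\ref{cor:T}).

\begin{remark}
The rank two prototype is classical: the affine Grassmannian of $\mathrm{SL}_2$ has the homotopy type of $\Omega S^3\simeq J(S^2)$. The rational cohomology of Kac--Moody groups and their flag varieties is known as an abstract ring from work of Kac, Kumar, and Zhao--Jin \cite{Kac,Ku85,ZJ}. One could obtain an abstract isomorphism with $\QSym\otimes\Q$ along those lines, by counting polynomial generators. Such a count attaches no particular function to a Schubert class. The content of Theorem~\ref{thm:H} is the map, its formula, the exact criterion, and the positivity.
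\end{remark}

\subsection{\texorpdfstring{$K$}{K}-theory}

Let $\mQSym\hQ$ be the ring of quasisymmetric power series with rational coefficients. By \cite[Theorem 1.2]{PS} it is $K(J(\CP))\hQ$. On $G/P$, unlike on $J(\CP)$, the usual Schubert classes in $K$-theory are available. They are the classes $[\cO^w]$ of the structure sheaves of the opposite Schubert varieties in the thick flag variety.

\begin{theorem}\label{thm:K}
Let $\lambda$ be admissible. Then $\Phi$ induces an isomorphism
\[
\mQSym\hQ\ \cong\ K(G/P)\hQ .
\]
Suppose also that $G$ is symmetrizable, and let $\fG_w$ correspond to $[\cO^w]$. The $\fG_w$ form a Schauder basis, the lowest-degree part of $\fG_w$ is $\fS_w$, and
\[
\fG_u\fG_v=\sum_{w\in W^P}(-1)^{\ell(w)-\ell(u)-\ell(v)}\,k_{u,v}^w\,\fG_w
\qquad\text{with }k_{u,v}^w\in\Z_{\ge0}.
\]
\end{theorem}

This answers the question of \cite[\S5]{PS} in its rational form, with a thick flag variety itself in place of an analogue. The map $\Phi$ is not an integral equivalence, and the $\fS_w$ have denominators. Proposition~\ref{prop:torsion} shows that this is unavoidable: no flag variety of a Kac--Moody group of finite rank has mod $p$ cohomology $\QSym\otimes\F_p$, for any prime $p$.

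Both theorems come from one observation. A nonempty word ends either in $0$ or in another letter, so the reduced cohomology of $G/B$ is the direct sum of two subrings. The projection onto either one obeys the same product rule as a partial sum, and iterated partial sums are quasisymmetric functions. The main work is to show that a single weight $\lambda$ produces every class in this way.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:split} constructs $\Phi$. Section~\ref{sec:chains} proves parts (1) and (3) of Theorem~\ref{thm:H}, and Section~\ref{sec:iso} proves part (2). Section~\ref{sec:K} treats $K$-theory, and Section~\ref{sec:torsion} gives the integral obstruction. Section~\ref{sec:general} extends the construction to other Kac--Moody groups, including all those of rank three with an infinite bond.

\section{Quasisymmetric functions from a splitting of the flag variety}\label{sec:split}

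After recalling the facts we need about flag varieties, we define $\varphi$ algebraically and then realize it by a map of spaces.

The following facts hold for every Kac--Moody group of finite rank; see \cite{KK} and \cite[Chapters 7 and 11]{Ku02}. For a set $I$ of nodes, let $P_I$ be the parabolic subgroup, $W_I$ its Weyl group, and $W^I$ the set of elements with no right descent in $I$. Let $S$ be the polynomial ring on the $\omega_i$. In $S$ we put $\alpha_j=\sum_i\langle\alpha_j,\alpha_i^\vee\rangle\omega_i$, $s_j\omega_i=\omega_i-\delta_{ij}\alpha_j$, and $\partial_j=(1-s_j)/\alpha_j$.

\begin{itemize}
\item[(F1)] The space $G/P_I$ is a CW complex with one cell of dimension $2\ell(w)$ for each $w\in W^I$. Pullback identifies $H^*(G/P_I)$ with the span of $\{\sigma_w:w\in W^I\}$ in $H^*(G/B)$.
\item[(F2)] Map $S$ to $H^*(G/B)$ by $\omega_i\mapsto\sigma_{s_i}$. A weight $\mu$ then acts by the Chevalley formula
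\[
\mu\,\sigma_u=\sum_{\beta>0,\ u\lessdot us_\beta}\langle\mu,\beta^\vee\rangle\,\sigma_{us_\beta}.
\]
\item[(F3)] The operators $s_i$ and $\partial_i$ act on $H^*(G/B)$ compatibly with this map. The $s_i=1-\alpha_i\partial_i$ are ring automorphisms, and $\partial_i(fg)=\partial_i(f)g+s_i(f)\partial_i(g)$. We have $\partial_i\sigma_w=\sigma_{ws_i}$ if $ws_i<w$, and $\partial_i\sigma_w=0$ otherwise.
\end{itemize}

We use the same symbol for an element of $S$ and its image in cohomology.

Return to our group of rank three, and put
\[
H=H^*(G/B),\qquad H^+=H^*(G/P),\qquad H^-=H^*(G/P_{\{0\}})=\ker\partial_0 .
\]
By (F1), the words ending in $0$ index a basis of $H^+_{>0}$, and all other words index a basis of $H^-$. Hence
\begin{equation}\label{eq:split}
H=H^-\oplus H^+_{>0}.
\end{equation}
Let $R\colon H\to H^+_{>0}$ be the projection.

The next lemma is the algebraic Birkhoff factorization of Atkinson \cite{At} and Connes--Kreimer \cite{CK}. We include its short proof. We write $*$ for convolution.

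\begin{lemma}\label{lem:birkhoff}
Let a commutative ring $\mathcal H$ be the direct sum of a subring $\mathcal H^-\ni1$ and an additive subgroup $\mathcal I$ closed under multiplication. Let $\mathcal Q$ be a connected graded bialgebra and $\chi\colon\mathcal Q\to\mathcal H$ a ring map. There are unique linear maps $\varphi,\varphi^-\colon\mathcal Q\to\mathcal H$ such that
\[
\varphi(1)=\varphi^-(1)=1,\qquad \varphi(\mathcal Q_{>0})\subseteq\mathcal I,\qquad \varphi^-(\mathcal Q)\subseteq\mathcal H^-,\qquad \varphi=\varphi^-*\chi .
\]
Both are ring maps.
\end{lemma}

\begin{proof}
For homogeneous $f$ of positive degree, the last equation expresses $\varphi(f)-\varphi^-(f)$ through values of $\varphi^-$ in lower degrees. The direct sum then determines $\varphi(f)$ and $\varphi^-(f)$. This gives existence and uniqueness.

Let $f,g$ be homogeneous of positive degree. Since the coproduct and $\chi$ are multiplicative,
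\[
\varphi(fg)-\varphi(f)\varphi(g)=\sum\bigl(\varphi^-(f_{(1)}g_{(1)})-\varphi^-(f_{(1)})\varphi^-(g_{(1)})\bigr)\chi(f_{(2)})\chi(g_{(2)}).
\]
By induction on $\deg f+\deg g$, the right side reduces to $\varphi^-(fg)-\varphi^-(f)\varphi^-(g)$. This lies in $\mathcal H^-$, while the left side lies in $\mathcal I$. So both vanish.
\end{proof}

Apply the lemma to \eqref{eq:split}, to $\mathcal Q=\QSym$ with the deconcatenation coproduct on the $M_\gamma$, and to $\chi(f)=f(\lambda,0,0,\dots)$. We obtain graded ring maps $\varphi\colon\QSym\to H^+$ and $\varphi^-\colon\QSym\to H^-$.

It is convenient to combine them. For $f\in\QSym$, let $f(X,z)\in\QSym[z]$ be the result of appending a last variable $z$ to $X=(x_1,x_2,\dots)$. Thus
\begin{equation}\label{eq:append}
M_{(\gamma_1,\dots,\gamma_k)}(X,z)=M_{(\gamma_1,\dots,\gamma_k)}+M_{(\gamma_1,\dots,\gamma_{k-1})}\,z^{\gamma_k}.
\end{equation}
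Let $\psi\colon\QSym[z]\to H$ be the ring map that extends $\varphi^-$ and sends $z$ to $\lambda$. The equation $\varphi=\varphi^-*\chi$ says exactly that $\psi(f(X,z))=\varphi(f)$.

\begin{lemma}\label{lem:universal}
Every $u\in\QSym[z]$ is uniquely of the form $g+f(X,z)$ with $g\in\QSym$ and $f\in\QSym_{>0}$. For this decomposition, $R\psi(u)=\varphi(f)$.
\end{lemma}

\begin{proof}
By \eqref{eq:append}, the map $f\mapsto f(X,z)-f$ sends a basis of $\QSym_{>0}$ to a basis of $z\,\QSym[z]$. This proves the first claim. The second follows from $\psi(u)=\varphi^-(g)+\varphi(f)$.
\end{proof}

\begin{proposition}\label{prop:map}
There is a continuous map $\Phi\colon G/P\to J(\CP)$ with $\Phi^*=\varphi$.
\end{proposition}

\begin{proof}
Let $\pi^+\colon G/B\to G/P$ and $\pi^-\colon G/B\to G/P_{\{0\}}$ be the projections. Pinch the reduced suspension and apply $\Sigma\pi^-\vee\Sigma\pi^+$ to get
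\[
\Sigma(G/B)\longrightarrow\Sigma(G/P_{\{0\}})\vee\Sigma(G/P).
\]
By \eqref{eq:split}, this map is an isomorphism on integral cohomology. Both sides are simply connected CW complexes of finite type, so it is a homotopy equivalence.

James's equivalence $J(\CP)\simeq\Omega\Sigma\CP$ is multiplicative \cite{Ja}. By adjunction, every element of the group $[G/B,J(\CP)]$ of pointed homotopy classes is therefore a product of a class pulled back along $\pi^-$ and a class pulled back along $\pi^+$. Apply this to the composite $l\colon G/B\to\CP\subset J(\CP)$, where the first map classifies $\lambda$. Inverting the first factor, we obtain maps $\Phi^-$ and $\Phi$ with
\[
\Phi\pi^+\simeq(\Phi^-\pi^-)\cdot l .
\]
Multiplication in $J(\CP)$ concatenates cells, so it induces deconcatenation on $\QSym$. Also $l^*=\chi$. Hence $\Phi^*=(\Phi^-)^**\chi$, and the uniqueness in Lemma~\ref{lem:birkhoff} gives $\Phi^*=\varphi$.
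\end{proof}

The splitting used here reflects the contractibility of the topological Tits building, studied by Kitchloo \cite{Ki}.

\section{Fundamental quasisymmetric functions and Bruhat chains}\label{sec:chains}

We now compute $\varphi$ on the fundamental basis and determine the signs of the terms.

\begin{proof}[Proof of Theorem~\ref{thm:H}(1)]
Put $F'=F_{n-1,D\smallsetminus\{n-1\}}$, with $F'=1$ if $n=1$. Separating the monomials whose last factor is $z$ gives
\[
F_{n,D}(X,z)-F_{n,D}=
\begin{cases}
zF'(X,z)&\text{if }n-1\notin D,\\
zF'&\text{if }n-1\in D.
\end{cases}
\]
Let $h=\varphi(F')$ in the first case and $h=\varphi^-(F')$ in the second. Applying $\psi$ and then \eqref{eq:split}, we get
\[
\varphi(F_{n,D})=R(\lambda h),\qquad \varphi^-(F_{n,D})=-(1-R)(\lambda h).
\]
So $\varphi(F_{n,D})$ is obtained from $1$ in $n$ steps. Step $k$ multiplies by $\lambda$ and then applies $R$ if $k\notin D$, or $-(1-R)$ if $k\in D$. By (F2), step $k$ extends a chain by one cover and contributes the factor $\langle\lambda,\beta_k^\vee\rangle$. For $k\notin D$ it keeps the chains with $w_k\in W^P$. For $k\in D$ it keeps the others and changes the sign.
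\end{proof}

\begin{lemma}\label{lem:cone}
Suppose that all $b_{ij}\ge2$. Let $u\lessdot w=us_\beta$ with $\beta>0$, and write $\beta^\vee=\sum n_j\alpha_j^\vee$. If $w$ ends in $i$, then $n_i\ge\sum_{j\ne i}n_j$.
\end{lemma}

\begin{proof}
If $w=s_{i_1}\cdots s_{i_m}$, then $\beta^\vee=s_{i_m}\cdots s_{i_{r+1}}\alpha_{i_r}^\vee$ for some $r$. We induct on $m-r$, the case $m=r$ being clear. Otherwise, write $\{i,j,k\}=\{0,1,2\}$ with $i=i_m$ and $j=i_{m-1}$. The positive coroot $s_i\beta^\vee$ has coordinates $n_i',n_j,n_k$, and $n_i'\le n_j$ by induction. Therefore
\[
n_i=b_{ji}n_j+b_{ki}n_k-n_i'\ \ge\ 2n_j+2n_k-n_j\ \ge\ n_j+n_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}(3)]
Here $\langle\lambda,\beta_k^\vee\rangle=n_0-n_1-n_2$. By Lemma~\ref{lem:cone}, this is nonnegative if $w_k$ ends in $0$ and nonpositive otherwise. The second case occurs exactly for $k\in\Des(C)$.
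\end{proof}

For any $G$ and $\lambda$, the formulas above give $\varphi(M_1)=\omega_0$ and $\varphi^-(M_1)=c_1\omega_1+c_2\omega_2$. In degree two they give
\begin{equation}\label{eq:deg2}
\varphi(M_1^2)=b_{10}\sigma_{10}+b_{20}\sigma_{20},\qquad
\varphi(M_{11})=c_1\sigma_{10}+c_2\sigma_{20}.
\end{equation}

\begin{example}
Take the symmetric matrix with $b_{01}=b_{12}=2$ and $b_{02}=3$, and let $\lambda=\omega_0-\omega_1-\omega_2$. Then $\theta=1/4$, so $\lambda$ is admissible. From \eqref{eq:deg2},
\[
\fS_0=M_1,\qquad \fS_{10}=M_{11}-M_2,\qquad \fS_{20}=M_2 .
\]
Summing over chains of length three gives
\begin{align*}
F_{3,\varnothing}&=\fS_{010}+6\fS_{210}+10\fS_{020}+12\fS_{120},\\
F_{3,\{1\}}&=\fS_{010}+5\fS_{210}+5\fS_{020}+7\fS_{120},\\
F_{3,\{2\}}&=\fS_{010}+\fS_{020},\\
F_{3,\{1,2\}}&=\fS_{010}+4\fS_{210}+2\fS_{020}+4\fS_{120}.
\end{align*}
The product $M_1M_{11}$ is the sum of the last three lines, so it has coefficients $3,9,8,11$. The Chevalley formula gives the same coefficients for $\omega_0(\sigma_{10}+\sigma_{20})$. Inverting the system yields, for example,
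\[
\fS_{020}=-\tfrac43F_{3,\varnothing}+4F_{3,\{1\}}+\tfrac13F_{3,\{2\}}-3F_{3,\{1,2\}}.
\]
\end{example}

\section{The cohomology of the Kac--Moody Grassmannian}\label{sec:iso}

This section proves Theorem~\ref{thm:H}(2). All coefficients are rational, including those of $S$ and $\QSym$. Since $\QSym$ and $H^+$ have the same Hilbert series, it suffices for the ``if'' direction to prove that $\varphi$ is onto. We first show that $H$ is generated over $H^+$ by divisors. We then show that, modulo $H^-$, every polynomial in divisors lies in the image of $\psi$. A summation by parts combines the two statements.

\subsection{Generation by divisors along the fibers}

We state the first step in the generality needed for Section~\ref{sec:general}.

\begin{lemma}\label{lem:LH}
For any Kac--Moody group of finite rank, let $I$ be a set of nodes such that $W_I$ is finite or $|I|=2$. Then $H^*(G/B)=S\cdot H^*(G/P_I)$.
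\end{lemma}

\begin{proof}
Let $V_d$ be the span of the $\sigma_{uv}$ with $u\in W^I$, $v\in W_I$ and $\ell(u)\ge d$. The projection $W\to W^I$ preserves Bruhat order, so $V_d$ is an $S$-submodule by (F2). The covers of $uv$ within the coset $uW_I$ are the elements $uvs_\beta$ with $v\lessdot vs_\beta$ in $W_I$. Hence $V_d/V_{d+1}$ is a direct sum of copies of the $S$-module $V_0/V_1=H^*(P_I/B)$. There is one copy for each $u$ of length $d$, and in it $\sigma_u$ corresponds to $1$. The filtration is finite in each degree, so it is enough to show that $1$ generates $H^*(P_I/B)$.

For finite $W_I$ this is Borel's theorem. Otherwise $I=\{i,j\}$ and $W_I$ is infinite dihedral. In each length $n\ge1$ it has one element $v_n$ ending in $i$ and one ending in $j$. The class $\omega_i^n$ is killed by $\partial_j$, so it is a multiple of $\sigma_{v_n}$. Write $v_n=v_{n-1}s_\beta$, with $v_0=e$. Then $\beta\ne\alpha_j$, so $\langle\omega_i,\beta^\vee\rangle>0$. By (F2) and induction, the multiple is nonzero. The same argument applies to $\omega_j^n$.
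\end{proof}

\subsection{A decomposition of the polynomial ring}

Assume that $\kappa\ne0$, and put
\[
\xi=c_1\omega_1+c_2\omega_2,\qquad y=\omega_0,\qquad y'=s_0\omega_0=b_{10}\omega_1+b_{20}\omega_2-\omega_0 .
\]
Then $S=\Q[\xi,y,y']$. The reflection $s_0$ fixes $\xi$ and exchanges $y$ with $y'$, and $\alpha_0=y-y'$. Let $E\subseteq H$ be the image of $\psi$. It is a graded subalgebra containing $\varphi(\QSym)$, and it contains $\xi=\varphi^-(M_1)$ and $y=\varphi(M_1)$.

\begin{lemma}\label{lem:quadric}
There is an $s_0$-invariant quadratic form $p\in S$ whose class lies in $E$ and which satisfies
\[
p\equiv(y+y')^2-\theta yy'\pmod\xi .
\]
\end{lemma}

\begin{proof}
Consider
\[
q=b_{12}\omega_1^2+b_{21}\omega_2^2-b_{12}b_{21}\omega_1\omega_2-b_{12}b_{01}\omega_0\omega_1-b_{21}b_{02}\omega_0\omega_2 .
\]
The terms involving $\omega_1$ add up to $-b_{12}\,\omega_1\cdot s_1\omega_1$, so $q$ is $s_1$-invariant. Likewise it is $s_2$-invariant. Its class therefore lies in $H^+$. Since $\kappa\ne0$, equation \eqref{eq:deg2} shows that $\varphi$ is onto in degree two. Thus the class of $q$ lies in $E$.

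Modulo $\xi$ we have $\kappa\omega_1\equiv c_2(y+y')$ and $\kappa\omega_2\equiv-c_1(y+y')$. Substituting gives
\[
\frac{\kappa^2}{N}\,q\equiv(y+y')^2-\theta y(y+y')\pmod\xi .
\]
So $\frac{\kappa^2}{N}q+\theta y^2=(y+y')^2-\theta yy'+\xi L$ for a linear form $L$. Choose $\epsilon\in\Q$ such that $L-\epsilon y$ is $s_0$-invariant, and take $p=\frac{\kappa^2}{N}q+\theta y^2-\epsilon\xi y$.
\end{proof}

Write $h_k=(y^{k+1}-y'^{\,k+1})/(y-y')$. Since $\xi$ and $p$ are $s_0$-invariant,
\begin{equation}\label{eq:dd}
\partial_0\bigl(\xi^ip^jy^{k+1}\bigr)=\xi^ip^jh_k .
\end{equation}

\begin{lemma}\label{lem:decomp}
\leavevmode
\begin{enumerate}
\item If $\theta\notin\{1,2,3\}$, then $S=S^{s_0}+\Q[\xi,y,p]$.
\item If $\theta\in\{1,2,3\}$, there is a polynomial $\Psi(T_1,T_2,T_3)$, monic of positive degree in $T_2$, with $\Psi(\xi,y,p)\in S^{s_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S^{s_0}=\Q[\xi,\,y+y',\,yy']$. Put $\bar p=y^2+(2-\theta)yy'+y'^{\,2}$. The quotient
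\[
S^{s_0}/(\xi,p)=\Q[y+y',\,yy']/(\bar p)
\]
has dimension one in every degree. So $h_k$ spans its degree $k$ part unless $\bar p$ divides $h_k$.

Now $h_k$ is the product of the distinct linear forms $y-\zeta y'$ with $\zeta^{k+1}=1$ and $\zeta\ne1$. If $\bar p$ divides $h_k$, then $\theta-2=\zeta+\zeta^{-1}$ for a root of unity $\zeta\ne\pm1$. This number is a rational algebraic integer strictly between $-2$ and $2$, so $\theta\in\{1,2,3\}$. Conversely, for $\theta=1,2,3$ the form $\bar p$ divides $h_2,h_3,h_5$, respectively.

In case (1), the graded Nakayama lemma shows that the products $\xi^ip^jh_k$ span $S^{s_0}$. By \eqref{eq:dd}, the operator $\partial_0$ then maps $\Q[\xi,y,p]$ onto $S^{s_0}\supseteq\partial_0S$. The claim follows because $\ker\partial_0=S^{s_0}$.

In case (2), let $k$ be least with $\bar p\mid h_k$. Then $h_k\in(\xi,p)$, and the products $\xi^ip^jh_m$ span $S^{s_0}$ in degrees below $k$. Hence $h_k=\sum a_{ijm}\xi^ip^jh_m$ with all $m<k$. By \eqref{eq:dd} we may take $\Psi=T_2^{k+1}-\sum a_{ijm}T_1^iT_3^jT_2^{m+1}$.
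\end{proof}

\subsection{Proof of Theorem~\ref{thm:H}(2)}

By Lemma~\ref{lem:universal}, we have $R(E)=\varphi(\QSym_{>0})$. The next lemma is the summation by parts.

\begin{lemma}\label{lem:parts}
If $\lambda$ is admissible, then $R(S\cdot E)=R(E)$.
\end{lemma}

\begin{proof}
We show that $R(s\,\psi(u))\in R(E)$ for all $s\in S$ and $u\in\QSym[z]$, by induction on the degree of $u$ in $z$. The classes of $\xi,y,p$ lie in the algebra $E$. By Lemma~\ref{lem:decomp}(1), we may therefore assume that $s\in S^{s_0}$.

Write $u=g+zu'$ with $g\in\QSym$. Both $s$ and $\psi(g)=\varphi^-(g)$ lie in the subring $H^-=\ker R$. Hence
\[
R(s\,\psi(u))=R\bigl((s\lambda)\,\psi(u')\bigr).
\]
The right side is zero if $u'=0$, and otherwise lies in $R(E)$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}(2)]
Suppose that $\lambda$ is admissible. We prove that $\varphi$ is onto by induction on degree. Let $f\in H^+$ have degree $n>0$. By (F3), the class $f-y\,\partial_0f$ is killed by $\partial_0$, so it lies in $H^-$. Therefore
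\[
f=Rf=R(y\,\partial_0f).
\]
By Lemma~\ref{lem:LH}, the class $\partial_0f$ is an $S$-linear combination of elements of $H^+$ of degree less than $n$. These lie in $E$ by induction. Lemma~\ref{lem:parts} now gives $f\in R(E)=\varphi(\QSym_{>0})$. Both rings have dimension $2^{n-1}$ in degree $n$, so $\varphi$ is an isomorphism. Both spaces are simply connected, so $\Phi$ is a rational homotopy equivalence.

Conversely, if $\kappa=0$, then $\varphi$ is not injective by \eqref{eq:deg2}. Suppose that $\kappa\ne0$ and $\theta\in\{1,2,3\}$. The class of $p$ lies in $E\cap H^-$, so by Lemma~\ref{lem:universal} it equals $\varphi^-(g_0)$ for some $g_0\in\QSym$. With $\Psi$ as in Lemma~\ref{lem:decomp}(2), put
\[
u=\Psi(M_1,\ M_1+z,\ g_0)\in\QSym[z].
\]
This has positive degree in $z$, so $u=g+f(X,z)$ with $g\in\QSym$ and $0\ne f\in\QSym_{>0}$. But $\psi(u)=\Psi(\xi,y,p)\in H^-$. Hence $\varphi(f)=R\psi(u)=0$.
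\end{proof}

\subsection{The full flag variety and equivariant cohomology}

In this subsection $\lambda$ is admissible, and $q$ is the quadratic form from the proof of Lemma~\ref{lem:quadric}.

\begin{corollary}\label{cor:full}
Setting $\omega_0=M_1$, we have
\[
H^*(G/B;\Q)\cong\QSym[\omega_1,\omega_2]\big/\bigl(q+b_{12}b_{01}\fS_{10}+b_{21}b_{02}\fS_{20}\bigr).
\]
\end{corollary}

\begin{proof}
The class of $q$ lies in $H^+$, so $q=Rq=-b_{12}b_{01}\sigma_{10}-b_{21}b_{02}\sigma_{20}$ in $H$. The right side of the claim therefore maps to $H$, and the map is onto by Lemma~\ref{lem:LH}. Its Hilbert series is that of $\QSym$ times $(1-t^2)/(1-t)^2$. The latter factor is the length generating function of $W_P$, so the two sides have the same Hilbert series.
\end{proof}

Let $T\subset B$ be the maximal torus. For $a\in H_T^*(\mathrm{pt})$, let $\chi_a$ be the character $f\mapsto f(a,0,0,\dots)$ of $\QSym$, and let $\chi_a^{-1}$ be its convolution inverse.

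\begin{corollary}\label{cor:T}
The map $\varphi$ lifts to an isomorphism $\varphi_T\colon H_T^*(\mathrm{pt})\otimes\QSym\to H_T^*(G/P)$. Let $w=v_1s_0v_2s_0\cdots v_ms_0$ with $v_j\in W_P$, and put $u_j=v_1s_0\cdots s_0v_j$. Then
\[
\varphi_T(f)|_w=\bigl(\chi_{-u_1\lambda}^{-1}*\chi_{-u_1s_0\lambda}*\dots*\chi_{-u_m\lambda}^{-1}*\chi_{-u_ms_0\lambda}\bigr)(f).
\]
\end{corollary}

\begin{proof}
The equivariant Schubert basis \cite{KK} splits $H_T^*(G/B)$ into $H_T^*(G/P_{\{0\}})$ and the ideal of $H_T^*(G/P)$ of classes vanishing at $e$. The class $\lambda$ has an equivariant lift whose restriction to each $u\in W$ is $-u\lambda$. Lemma~\ref{lem:birkhoff} gives lifts $\varphi_T,\varphi_T^-$ of $\varphi,\varphi^-$. The linear extension of $\varphi_T$ is a map of free graded $H_T^*(\mathrm{pt})$-modules that reduces to an isomorphism, so it is an isomorphism.

The restriction $\varphi_T|_u$ depends only on $uW_P$, and $\varphi_T|_e$ is the counit. We also have $\varphi_T^-|_{us_0}=\varphi_T^-|_u$ and $\varphi_T|_u=\varphi_T^-|_u*\chi_{-u\lambda}$. Hence $\varphi_T|_{us_0}=\varphi_T|_u*\chi_{-u\lambda}^{-1}*\chi_{-us_0\lambda}$, and the formula follows by induction on $m$.
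\end{proof}

Evaluations of quasisymmetric functions on alternating alphabets of this kind appear in work of Aval, F\'eray, Novelli and Thibon \cite{AFNT} on functions of Young diagrams.

\section{The \texorpdfstring{$K$}{K}-theory of the Kac--Moody Grassmannian}\label{sec:K}

We use two known facts about symmetrizable $G$. First, $K(G/P)=\prod_{w\in W^P}\Z\,[\cO^w]$, and $\ch[\cO^w]$ is $\sigma_w$ plus terms of higher degree \cite{KK90,Ku17}. Second, the coefficient of $[\cO^w]$ in $[\cO^u][\cO^v]$ is $(-1)^{\ell(w)-\ell(u)-\ell(v)}$ times a nonnegative integer. This is the nonequivariant case of the theorem of Baldwin and Kumar \cite{BK}.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $Y$ be a CW complex with only even cells and finitely many in each dimension. The ring $K(Y)\hQ$ is the inverse limit of the rational $K$-rings of the finite subcomplexes of $Y$. The Chern character identifies it, naturally in $Y$, with $\prod_nH^{2n}(Y;\Q)$. By Theorem~\ref{thm:H}(2), the map $\Phi$ therefore induces an isomorphism $K(J(\CP))\hQ\cong K(G/P)\hQ$.

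Under the identification of $K(J(\CP))\hQ$ with $\mQSym\hQ$ in \cite[\S4]{PS}, the Chern character substitutes $1-e^{-x_i}$ for the $i$th variable. This preserves lowest-degree parts. So the lowest-degree part of $\fG_w$ is $\varphi^{-1}(\sigma_w)=\fS_w$. The $\fS_w$ form a homogeneous basis, so every series has a unique expansion in the $\fG_w$, found one degree at a time. The structure constants are those of the classes $[\cO^w]$.
\end{proof}

\section{No flag variety has integral cohomology \texorpdfstring{$\QSym$}{QSym}}\label{sec:torsion}

One might hope to remove the denominators by choosing a different group. The following argument, in the spirit of \cite{Kac}, rules this out at every prime.

\begin{proposition}\label{prop:torsion}
Let $G$ be any Kac--Moody group of finite rank, $P$ any parabolic subgroup, and $p$ a prime. Every element of $H^2(G/P;\F_p)$ is nilpotent. In particular, $H^*(G/P;\F_p)$ and $\QSym\otimes\F_p$ are not isomorphic as graded rings.
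\end{proposition}

\begin{proof}
By (F1) we may take $P=B$. Work with $S$ over $\F_p$. If $f\in S$ is $W$-invariant, the Leibniz rule gives $\partial_i(f^p)=pf^{p-1}\partial_if=0$ for all $i$. By (F3), a class of positive degree killed by every $\partial_i$ is zero. So $f^p$ vanishes in cohomology whenever $f$ is invariant and homogeneous of positive degree.

A linear form $\mu\in S$ has a finite $W$-orbit, because the field is finite. It is a root of $\prod_{\nu\in W\mu}(t-\nu)^p$, whose lower coefficients are $p$th powers of such invariants. Hence a power of $\mu$ vanishes in cohomology. On the other hand, $\QSym\otimes\F_p$ embeds in a power series ring, so $M_1$ is not nilpotent.
\end{proof}

\section{Extending to other Kac--Moody groups}\label{sec:general}

The splitting \eqref{eq:split} has an analogue whenever the Weyl group is an amalgam of two parabolic subgroups. The generalized quasisymmetric functions that Pechenik and Satriano attach to other James reduced products \cite[\S6]{PS} then give generators for the cohomology. Coefficients are again rational.

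For a connected graded commutative algebra $A$, let $\mathcal Q(A)$ be the algebra of these functions. It is spanned by the symbols
\[
M_{(a_1,\dots,a_k)}=\sum_{i_1<\dots<i_k}a_1^{(i_1)}\cdots a_k^{(i_k)},\qquad a_j\in A_{>0},
\]
where $a^{(i)}$ denotes $a$ placed in the $i$th copy of $A$. It is a bialgebra under deconcatenation. Keeping only the first copy of $A$ defines a ring map $\mathcal Q(A)\to A$.

\begin{theorem}\label{thm:general}
Let $G$ be a Kac--Moody group whose finite set of nodes is a union $I\cup I'$ of two proper subsets, and put $K=I\cap I'$. Assume that
\begin{enumerate}
\item $s_is_j$ has infinite order for all $i\in I\smallsetminus K$ and $j\in I'\smallsetminus K$, and
\item each of $I$ and $I'$ is of finite type or has two elements.
\end{enumerate}
Then Lemma~\ref{lem:birkhoff} gives a surjective ring map
\[
\varphi\colon\mathcal Q(S^{W_K})\longrightarrow H^*(G/P_I).
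\]
Its image and the divisor classes together generate $H^*(G/B)$.
\end{theorem}

\begin{proof}
Put $A=S^{W_K}$, $H=H^*(G/P_K)$, $H^+=H^*(G/P_I)$ and $H^-=H^*(G/P_{I'})$. The right descents of an element of a Coxeter group generate a finite subgroup. By (1), the descent set of a nonidentity element of $W^K$ therefore lies in exactly one of $I\smallsetminus K$ and $I'\smallsetminus K$. Hence $H=H^-\oplus H^+_{>0}$. Let $R$ be the projection onto $H^+_{>0}$.

Apply Lemma~\ref{lem:birkhoff} to $\mathcal Q(A)\to A\to H$. The resulting maps satisfy
\[
\varphi(M_{(a_1,\dots,a_k)})-\varphi^-(M_{(a_1,\dots,a_k)})=\varphi^-(M_{(a_1,\dots,a_{k-1})})\,a_k .
\]
Let $E=A\cdot\varphi^-(\mathcal Q(A))$. The displayed identity shows that $R(E)=\varphi(\mathcal Q(A)_{>0})\subseteq E$. It thus suffices to prove that $E=H$.

By (2), the group $W_K$ is finite. Averaging Lemma~\ref{lem:LH} over $W_K$ gives $H=A\cdot H^+=A\cdot H^-$. Suppose that $E$ contains all classes of degree less than $n$, where $n>0$. A class $f\in H^+$ of degree $n$ can be written as $f_0+f_1$, with $f_0\in H^-$ and $f_1\in A_{>0}H^-$. Then $f_1\in E$ by induction, and $f=Rf_1\in E$. Similarly, a class $f\in H^-$ of degree $n$ equals $(1-R)f_1$ for some $f_1\in A_{>0}H^+$, so it also lies in $E$. Thus $E=H$. The last assertion is Lemma~\ref{lem:LH}.
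\end{proof}

\begin{example}
Let $G$ have three nodes $i,j,k$, and suppose that $s_is_j$ has infinite order. Theorem~\ref{thm:general} applies with $I=\{i,k\}$ and $I'=\{j,k\}$, whatever the other two bonds are. This includes the hyperbolic group of Feingold and Frenkel, whose Weyl group is $\mathrm{PGL}_2(\Z)$.
\end{example}

We have not determined the kernel in Theorem~\ref{thm:general}. Nor do we have a direct monomial formula for the functions $\fS_w$, which are obtained here by inverting the chain formula of Theorem~\ref{thm:H}.

\begin{thebibliography}{BGNST25}

\bibitem[AFNT15]{AFNT} J.-C. Aval, V. F\'eray, J.-C. Novelli, and J.-Y. Thibon, \emph{Quasi-symmetric functions as polynomial functions on Young diagrams}, J. Algebraic Combin. \textbf{41} (2015).

\bibitem[Atk63]{At} F. V. Atkinson, \emph{Some aspects of Baxter's functional equation}, J. Math. Anal. Appl. \textbf{7} (1963).

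\bibitem[BR08]{BaR} A. Baker and B. Richter, \emph{Quasisymmetric functions from a topological point of view}, Math. Scand. \textbf{103} (2008).

\bibitem[BK17]{BK} S. Baldwin and S. Kumar, \emph{Positivity in $T$-equivariant $K$-theory of flag varieties associated to Kac--Moody groups II}, Represent. Theory \textbf{21} (2017).

\bibitem[BR15]{BeR} A. Berenstein and E. Richmond, \emph{Littlewood--Richardson coefficients for reflection groups}, Adv. Math. \textbf{284} (2015).

\bibitem[BGNST25]{BGNST} N. Bergeron, L. Gagnon, P. Nadeau, H. Spink, and V. Tewari, \emph{The quasisymmetric flag variety: a toric complex on noncrossing partitions}, arXiv:2508.12171.

\bibitem[BGST26]{BGST} N. Bergeron, L. Gagnon, H. Spink, and V. Tewari, \emph{The quasisymmetric Grassmannian}, arXiv:2604.24903.

\bibitem[CK00]{CK} A. Connes and D. Kreimer, \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem I}, Comm. Math. Phys. \textbf{210} (2000).

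\bibitem[Jam55]{Ja} I. M. James, \emph{Reduced product spaces}, Ann. of Math. \textbf{62} (1955).

\bibitem[Kac85]{Kac} V. G. Kac, \emph{Constructing groups associated to infinite-dimensional Lie algebras}, in Infinite-Dimensional Groups with Applications, MSRI Publ. 4, Springer, 1985.

\bibitem[Kit98]{Ki} N. Kitchloo, \emph{Topology of Kac--Moody groups}, Ph.D. thesis, MIT, 1998.

\bibitem[KK86]{KK} B. Kostant and S. Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986).

\bibitem[KK90]{KK90} B. Kostant and S. Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. \textbf{32} (1990).

\bibitem[Kum85]{Ku85} S. Kumar, \emph{Rational homotopy theory of flag varieties associated to Kac--Moody groups}, in Infinite-Dimensional Groups with Applications, MSRI Publ. 4, Springer, 1985.

\bibitem[Kum02]{Ku02} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Progr. Math. 204, Birkh\"auser, 2002.

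\bibitem[Kum17]{Ku17} S. Kumar, \emph{Positivity in $T$-equivariant $K$-theory of flag varieties associated to Kac--Moody groups}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem[KN98]{KN} S. Kumar and M. V. Nori, \emph{Positivity of the cup product in cohomology of flag varieties associated to Kac--Moody groups}, Int. Math. Res. Not. (1998).

\bibitem[NST26]{NST} P. Nadeau, H. Spink, and V. Tewari, \emph{Grove polynomials and $K$-theoretic quasisymmetry}, arXiv:2605.22750.

\bibitem[PS22]{PS} O. Pechenik and M. Satriano, \emph{Quasisymmetric Schubert calculus}, arXiv:2205.12415.

\bibitem[ZJ]{ZJ} X. Zhao and C. Jin, \emph{Poincar\'e series and rational homotopy types of Kac--Moody groups and their flag manifolds}, arXiv preprint.

\end{thebibliography}

\end{document}
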